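\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\omom}{\omega^\omega}
\newcommand{\h}{\mathrm{h}}
\newcommand{\tp}{\mathrm{t}}
\newcommand{\Pk}[1]{\left([#1]^{<\omega}\right)^{\omega}}

\title{Tukey Order, Scattered Height and the Rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a space $X$, let $\K(X)$ be the family of its compact subsets, directed by inclusion. Short proofs are given of two theorems of Gartside and Mamatelashvili on the Tukey order, $\le_T$. The first bounds $\K(B)$ above and below when $B$ is totally imperfect. The second states that, for separable metrizable $M$, the relation $\K(\Q) \le_T \K(M)$ holds exactly when the hyperspace $\K(M)$ is not hereditarily Baire. In the first, one explicit map replaces a transfinite induction. In the second, one chain of closed sets replaces the theory of compact-covering maps.
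\end{abstract}

\maketitle

\section{Introduction}

A map between directed sets is a \emph{Tukey map} if it sends unbounded sets to unbounded sets, and $Q \le_T P$ means that there is a Tukey map from $Q$ to $P$. This order goes back to \cite{Tukey}. Fremlin \cite{Frem} used it to compare the directed sets $\K(M)$ of compact subsets of metrizable spaces $M$. The rationals have a special place in his analysis, and he asked for which metrizable $M$ we have $\K(\Q) \le_T \K(M)$.

Gartside and Mamatelashvili continued this study in \cite{GM}. Their paper has two parts, and we reprove the central theorem of each, at full strength. The first \cite[Theorem~15]{GM} concerns a separable metrizable space $B$ which is not scattered but is \emph{totally imperfect}, meaning that all its compact subsets are countable. With $\kappa=\max(\omega_1,|B|)$, it places $\K(B)$ above $\lambda\times\omom$, for each $\lambda\le\kappa$, and below $\Pk{\kappa}$. Their calculations of the cofinality and spectrum of $\K(B)$ rest on these bounds. The second \cite[Theorem~40]{GM} settles the separable case of Fremlin's question: $\K(\Q)\le_T\K(M)$ if and only if $\K(M)$ is not hereditarily Baire. (Gartside, Medini and Zdomskyy characterized hereditary Baireness of $\K(M)$ by the Menger property of a remainder of $M$. Krupski \cite{Kru} simplified the proof of that separate result.)

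Section~\ref{Bounds} treats the bounds (Theorem~\ref{bounds}). The difficulty is the upper bound. The proof in \cite{GM} reduces to zero dimensional $B$, sorts the compact sets by scattered height and last derived set, and glues together relative Tukey quotients in an induction of length $\omega_1$. We instead write down a Tukey map. It records the height and last derived set of $K\cap C$, for each $C$ in a countable family of closed neighborhoods. To verify that it works we choose a neighborhood of least height (Lemma~\ref{union}). The use of height and last derived set is taken from \cite{GM}, and height was applied to $\K(\Q)$ well before that, see \cite{vD}. The lower bound, and the refinement for $\kappa<\aleph_\omega$, are routine. For these we give compressed versions of the arguments in \cite{GM}.

Section~\ref{Above} treats Fremlin's question (Theorem~\ref{baire}). The proof in \cite{GM}, building on \cite{KM}, converts a Tukey quotient into a compact-covering map onto $\Q$. It then applies three results: the theorem of Just and Wicke \cite{JW} that such a map is inductively perfect, the fact that $\sigma$-compact hereditarily Baire metrizable spaces are Polish, and the preservation of Polish spaces by perfect maps. Feng and Gartside \cite[Section~3.1]{FG} take the same route to a relative version. We need neither the conversion nor these three results. We keep from \cite{KM,GM} the idea of closing up a graph in a product with a compact space, but do this for every Cantor--Bendixson derivative. Two consecutive closures must agree, and their common value is not Baire (Proposition~\ref{chain}). That such chains stall is the classical Cantor--Baire principle, and derivatives are a familiar tool for compact-covering maps too, see \cite{Cho}. Beyond elementary facts we quote only Hurewicz's theorem on closed copies of $\Q$, which is also used in \cite{GM}.

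\section{Tukey and Topological Preliminaries}

Products of directed sets are ordered co-ordinatewise, and $[A]^{<\omega}$ is the set of finite subsets of $A$ under inclusion. `Bounded' means bounded above. Thus $\psi:Q\to P$ is a Tukey map precisely when $\{q:\psi(q)\le p\}$ is bounded for every $p$ in $P$. It is standard that such a map exists if and only if some map from $P$ to $Q$ takes cofinal sets to cofinal sets, which is the definition of $\le_T$ in \cite{GM}. In that case the cofinality of $Q$ is at most that of $P$. The cofinality of $\omom$ is denoted $\mathfrak{d}$.

As a space, $\K(X)$ has the Vietoris topology. (Nothing below depends on whether $\emptyset$ is admitted as an isolated point.) If $X$ is separable metrizable, or compact, then so is $\K(X)$, and the union of a compact subset of $\K(X)$ is compact \cite{Mich}. A space is \emph{Baire} if countable intersections of dense open sets are dense, and \emph{hereditarily Baire} if all its closed subspaces are Baire. \emph{Hurewicz's theorem} \cite{Hur} says that a separable metrizable space which is not hereditarily Baire has a closed subspace homeomorphic to $\Q$.

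Let $K$ be a countable compact metrizable space. Write $K^{(\alpha)}$ for its $\alpha$th Cantor--Bendixson derivative, obtained by deleting isolated points at successor stages and intersecting at limits. The \emph{height}, $\h(K)$, is the least $\alpha$ with $K^{(\alpha)}=\emptyset$. It is a countable ordinal. If $K\neq\emptyset$ then, by compactness, $\h(K)$ is a successor, $\beta+1$, and $K^{(\beta)}$ is finite. Call this finite set the \emph{top} of $K$, written $\tp(K)$, and put $\tp(\emptyset)=\emptyset$. For compact $L\subseteq K$ we have $L^{(\alpha)}\subseteq L\cap K^{(\alpha)}$ for all $\alpha$. Hence $\h(L)\le\h(K)$, and
\begin{equation}\label{drop}
\text{if } \emptyset\ne L\subseteq K\setminus\tp(K) \text{ then } \h(L)<\h(K). \tag{$*$}
\end{equation}

Countable ordinals embed in $\Q$, so the heights of compact subsets of $\Q$ are unbounded in $\omega_1$. A non-scattered separable metrizable space has a non-empty countable subspace without isolated points, and by Sierpi\'nski's characterization of the rationals this subspace is a copy of $\Q$.

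\section{Bounds for Totally Imperfect Spaces}\label{Bounds}

\subsection{Upper Bounds}

Let $Z$ be compact metrizable, and let $C_0,C_1,\ldots$ list the closures of the members of a countable base for $Z$.

\begin{lemma}\label{union}
Let $\A$ be a family of countable compact subsets of $Z$. Suppose that, for every $i$, both
\[ H_i=\{\h(K\cap C_i):K\in\A\} \quad\text{and}\quad T_i=\bigcup\{\tp(K\cap C_i):K\in\A\} \]
are finite. Then $\bigcup\A$ is compact.
\end{lemma}
\begin{proof}
Take $z$ in the closure of $\bigcup\A$. Among the $C_i$ which are neighborhoods of $z$, choose one with $\max H_i$ least. Since $T_i\subseteq\bigcup\A$, it suffices to show $z\in T_i$.

If not, $z$ has a neighborhood $C_j\subseteq C_i\setminus T_i$. Pick $K$ in $\A$ with $\h(K\cap C_j)=\max H_j$. As $C_j$ meets $\bigcup\A$, this height is not zero, so $K\cap C_j\ne\emptyset$. Now \eqref{drop} gives
\[ \max H_j=\h(K\cap C_j)<\h(K\cap C_i)\le\max H_i, \]
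contrary to the choice of $C_i$.
\end{proof}

\begin{prop}\label{upper}
If $B$ is totally imperfect and separable metrizable, and $\kappa=\max(\omega_1,|B|)$, then $\K(B)\le_T\Pk{\kappa}$.
\end{prop}
\begin{proof}
Let $Z$ be a metrizable compactification of $B$, with $C_i$ as above. Identify $\kappa$, as a set, with the disjoint union of $B$ and $\omega_1$. Define $\psi:\K(B)\to\Pk{\kappa}$ by
\[ \psi(K)=\bigl(\tp(K\cap C_i)\cup\{\h(K\cap C_i)\}\bigr)_{i\in\omega}. \]
For any $p$ in $\Pk{\kappa}$, Lemma~\ref{union} applies to $\A=\{K:\psi(K)\le p\}$, because $H_i$ and $T_i$ lie in the finite set $p(i)$. So $\bigcup\A$ is a compact subset of $B$, and it bounds $\A$.
\end{proof}

Below $\aleph_\omega$ the bound takes a simpler form.

\begin{lemma}\label{small}
For every $n$ in $\omega$, $\Pk{\omega_n}\le_T\omom\times[\omega_n]^{<\omega}$.
\end{lemma}
\begin{proof}
There are maps $e_\xi:\omega\to\omega_n$, for $\xi<\omega_n$, such that every countable subset of $\omega_n$ lies in the range of one of them. Indeed for $n=0$ the identity will do. To pass from $n$ to $n+1$, collect such a family for each ordinal $\gamma$ with $\omega_n\le\gamma<\omega_{n+1}$, and note that each countable subset of $\omega_{n+1}$ is contained in one such $\gamma$.

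Given $p$ in $\Pk{\omega_n}$, we can therefore choose $\xi<\omega_n$ and $f\in\omom$ so that $p(i)\subseteq\{e_\xi(j):j\le f(i)\}$ for all $i$. Set $\psi(p)=(f,\{\xi\})$. If $\psi(p)\le(g,G)$ then each $p(i)$ is contained in the finite set $\{e_\eta(j):\eta\in G,\ j\le g(i)\}$. So $\psi$ is a Tukey map.
\end{proof}

\subsection{Lower Bounds}

\begin{lemma}\label{fan}
If $M$ is metrizable but not locally compact, then there is a Tukey map $f\mapsto L_f$ from $\omom$ to $\K(M)$.
\end{lemma}
\begin{proof}
Fix a metric, and a point $b$ with no compact neighborhood. The closed ball of radius $2^{-n}$ about $b$ contains an infinite closed discrete set $D_n$. Let $L_f$ consist of $b$ together with $f(n)$ points chosen from $D_n$, for each $n$. Every neighborhood of $b$ contains all but finitely many points of $L_f$, so $L_f$ is compact. If $L_f\subseteq K$, where $K$ is compact, then $f(n)\le|K\cap D_n|<\omega$ for all $n$.
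\end{proof}

\begin{theorem}[Gartside and Mamatelashvili]\label{bounds}
Let $B$ be separable metrizable, totally imperfect and not scattered. Put $\kappa=\max(\omega_1,|B|)$.

(1) For every non-zero cardinal $\lambda\le\kappa$, $\lambda\times\omom\le_T\K(B)\le_T\Pk{\kappa}$.

(2) If $\kappa=\aleph_n$ and $m\le n<\omega$, then $\omega_m\times\omom\le_T\K(B)\le_T\omom\times[\kappa]^{<\omega}$.

\noindent In particular, $\omega_1\times\omom\le_T\K(\Q)\le_T\omom\times[\omega_1]^{<\omega}$.
\end{theorem}
\begin{proof}
By Proposition~\ref{upper} and Lemma~\ref{small}, only the lower bound in (1) remains. The space $B$ contains a copy of $\Q$. No point of that copy has a compact neighborhood in $B$, since compact subsets of $B$ are scattered. So Lemma~\ref{fan} gives a Tukey map $f\mapsto L_f$ into $\K(B)$.

We may replace $\lambda$ by its cofinality, to which it is Tukey equivalent. If $\lambda$ is $1$ or $\omega$ then $\lambda\times\omom$ is isomorphic to $\omom$, and we are done. If $\lambda=\omega_1$, choose compact $K_\alpha\subseteq B$ with $\h(K_\alpha)>\alpha$, for $\alpha<\lambda$. If $\lambda>\omega_1$ then $\lambda\le|B|$, and we let the $K_\alpha$, for $\alpha<\lambda$, be distinct singletons. In both cases a compact subset of $B$ contains $K_\alpha$ for only countably many $\alpha$, and these $\alpha$ are bounded in $\lambda$. Hence $(\alpha,f)\mapsto K_\alpha\cup L_f$ is a Tukey map.
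\end{proof}

\section{The $\K(M)$'s Above $\K(\Q)$}\label{Above}

\subsection{Separable Spaces}

\begin{prop}\label{chain}
Let $Y$ be separable metrizable. Suppose there is a function $\psi:\K(\Q)\to Y$ under which the preimage of each compact set is bounded. Then $Y$ is not hereditarily Baire.
\end{prop}
\begin{proof}
Embed $\Q$ in $I=[0,1]$. For $\alpha<\omega_1$, let $F_\alpha$ be the closure in $Y\times I$ of
\[ \{(\psi(L),x): L\in\K(\Q),\ x\in L^{(\alpha)}\}. \]
These sets decrease. They are non-empty because heights in $\K(\Q)$ are unbounded. They also lie in $Y\times\Q$. For suppose $(\psi(L_i),x_i)\to(y,x)$, where $x_i\in L_i$. Then $\{y\}\cup\{\psi(L_i):i\in\omega\}$ is compact, so one compact subset of $\Q$ contains every $L_i$, and hence contains $x$.

Fix a countable base for $Y\times I$. If $F_\alpha\ne F_{\alpha+1}$ then some basic set meets $F_\alpha$ and misses $F_{\alpha+1}$, and no basic set does this for two values of $\alpha$. So for some $\alpha$ we have $F_\alpha=F_{\alpha+1}$. Call this set $F$.

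For $q$ in $\Q$, let $U_q=\{(y,x)\in F:x\ne q\}$, which is open in $F$. For any $L$, each point of $L^{(\alpha+1)}$ is a limit of points of $L^{(\alpha)}\setminus\{q\}$. So the closure of $U_q$ contains $F_{\alpha+1}=F$. Thus the $U_q$ are dense in $F$, but have empty intersection, and $F$ is not Baire.

By Hurewicz's theorem $Y\times I$ contains a closed copy, $R$, of $\Q$. Its projection $A$ to $Y$ is non-empty and countable, and is closed because $I$ is compact. If $y$ were isolated in $A$ then $R\cap(\{y\}\times I)$ would be a non-empty compact open subset of $R$, and $\Q$ has no such subset. So $A$ has no isolated points and, being countable, is not Baire.
\end{proof}

Proposition~\ref{chain} is the relative statement of \cite{FG} mentioned in the Introduction, expressed through Tukey maps. We apply it to the hyperspace. Write $\K^n(M)$ for the $n$th iterated hyperspace of $M$, starting from $\K^0(M)=M$.

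\begin{theorem}[Gartside and Mamatelashvili]\label{baire}
For a separable metrizable space $M$ these conditions are equivalent:

(1) $\K(\Q)\le_T\K(M)$,

(2) $\K(M)$ is not hereditarily Baire, and

(3) there is an $n$ in $\omega$ such that $\K^n(M)$ is not hereditarily Baire.
\end{theorem}
\begin{proof}
A compact subset of $\K(M)$ is bounded by its union. So any Tukey map from $\K(\Q)$ to $\K(M)$ satisfies the hypothesis of Proposition~\ref{chain}, with $Y=\K(M)$. Hence (1) implies (2), which trivially implies (3).

Assume (3). By Hurewicz's theorem we may regard $\Q$ as a closed subspace of $\K^n(M)$. The inclusion of $\K(\Q)$ in $\K^{n+1}(M)$ is then a Tukey map, as the sets it sends below $K$ are bounded by $K\cap\Q$. For any separable metrizable $X$ the union map from $\K(\K(X))$ to $\K(X)$ is also a Tukey map, as the families it sends below $K$ are contained in the compact family $\K(K)$. Therefore $\K(\Q)\le_T\K^{n+1}(M)\le_T\cdots\le_T\K(M)$.
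\end{proof}

\subsection{Uncountable Weight}

As in \cite[Lemma~37]{GM}, the rest of the answer to Fremlin's question follows from the bounds on $\K(\Q)$.

\begin{cor}
Let $M$ be metrizable of uncountable weight $w$. Then $\K(\Q)\le_T\K(M)$ if and only if $M$ is not locally compact or $w\ge\mathfrak{d}$.
\end{cor}
\begin{proof}
Suppose $M$ is not locally compact. Being metrizable and not separable, it has a closed discrete subset $E$ of size $\omega_1$. With $L_f$ from Lemma~\ref{fan}, $(f,G)\mapsto L_f\cup G$ is a Tukey map from $\omom\times[E]^{<\omega}$ to $\K(M)$. Now apply Theorem~\ref{bounds}.

Suppose $M$ is locally compact. By Theorem~\ref{bounds} the cofinality of $\K(\Q)$ is $\mathfrak{d}$. That of $\K(M)$ is at most $w$, since finite unions of compact closures of basic open sets are cofinal. So $\K(\Q)\le_T\K(M)$ implies $\mathfrak{d}\le w$. Conversely, $M$ is a topological sum of non-empty separable spaces \cite[5.1.27]{Eng}, necessarily $w$ of them, so it has a closed discrete subset $E$ of size $w$. If $\mathfrak{d}\le w$, list a cofinal subset of $\K(\Q)$ as $\{K_x:x\in E\}$. Sending each $L$ in $\K(\Q)$ to some $\{x\}$ with $L\subseteq K_x$ gives a Tukey map, because compact subsets of $M$ meet $E$ in finite sets.
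\end{proof}

\end{document}
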